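\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Os}{O^{*}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\title[Viscosity from the relaxation spectrum]{Determination of a stratified viscosity from the relaxation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an incompressible Stokes fluid that fills a layer, a half-space, a spherical shell, or a ball, and whose viscosity depends only on depth. A normal surface load of wavenumber $k$ produces a proportional normal surface velocity. Up to a known factor, the ratio of the two is the relaxation time measured in postglacial rebound. We prove that this one scalar function of $k$ determines every piecewise smooth viscosity, together with the depth of the fluid. The interfaces need not be known, no smallness or analyticity is assumed, and any separated set of wavenumbers with $\sum 1/k=\infty$ suffices. We also prove a local theorem of Borg--Marchenko type. In the half-space we show that the divergence condition is necessary, and that the local theorem fails for piecewise $C^n$ viscosities for every finite $n$. To the best of our knowledge, this is the first uniqueness theorem for the nonlinear inversion of the relaxation spectrum in the class of piecewise smooth profiles.
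\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the surface loading problem}

In this paper we ask whether the viscosity of a stratified fluid can be recovered from the rates at which undulations of its surface flatten. The question comes from geophysics, where the uplift of formerly glaciated regions is a principal source of information about the viscosity of the mantle.

We treat flat and spherical geometry together. Fix $\kappa\in\{0,1\}$ and $H\in(0,\infty]$. If $\kappa=0$, the fluid occupies $\R^{d-1}\times(0,H)$, with $d\ge2$, and the depth $z$ is the last coordinate. If $\kappa=1$, it occupies the shell $\{e^{-H}<|x|<1\}\subset\R^3$, or the whole ball when $H=\infty$, and $z=-\log|x|$.

A \emph{medium} is a pair $(\mu,H)$ in which $\mu:(0,H)\to(0,\infty)$ is measurable and $\mu$ and $1/\mu$ are bounded. We call $\mu$ \emph{piecewise smooth on} $[0,b]$ if this interval can be cut into finitely many subintervals, on each of which $\mu$ agrees a.e.\ with a function that is $C^\infty$ up to the endpoints. The medium is \emph{piecewise smooth} if this holds for all $b<H$.

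Let $\mathbf e$ be the unit vector in the direction of increasing depth, and write $\mathbb D\mathbf u=\nabla\mathbf u+\nabla\mathbf u^{\mathrm t}$. The velocity $\mathbf u$ and pressure $p$ produced by a normal load $\varphi$ satisfy
\begin{equation}\label{stokes}
\begin{cases}
\nabla\cdot(p\,\mathrm{Id}-\mu\mathbb D\mathbf u)=0,\quad \nabla\cdot\mathbf u=0&\text{in the fluid}\\
(p\,\mathrm{Id}-\mu\mathbb D\mathbf u)\mathbf e=\varphi\,\mathbf e&\text{on }\{z=0\}\\
\mathbf u=0&\text{on }\{z=H\},\text{ if }H<\infty.
\end{cases}
\end{equation}
Suppose that $\varphi$ is a plane wave or a spherical harmonic with $-\Delta\varphi=k^2\varphi$, so that in the spherical case $k^2=\ell(\ell+1)$ with $\ell\ge2$. Then the separated solution of finite energy satisfies
\[
\mathbf u\cdot\mathbf e=\varphi/D(k)\quad\text{on }\{z=0\}
\]
for a number $D(k)>0$. If the fluid has uniform density $\rho$ and surface gravity $\mathfrak g$, then a small undulation of wavenumber $k$ decays exponentially, with time constant
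\[
\frac{D(k)}{\rho\mathfrak g}\quad\text{(flat case)},\qquad
\frac{2\ell+1}{2(\ell-1)}\,\frac{D(k)}{\rho\mathfrak g}\quad\text{(self-gravitating sphere)}.
\]
These times form the \emph{relaxation spectrum}, and knowing them is the same as knowing $D$. The inverse problem is to decide whether $D$ determines $\mu$.

\subsection{Remarks on earlier work}

Haskell \cite{Has} estimated a constant mantle viscosity from the uplift of Fennoscandia, and McConnell \cite{McC} fitted layered models to its relaxation spectrum. The inversion was then studied by Parsons \cite{Par}, Peltier \cite{Pel}, and Mitrovica and Peltier \cite{MP}; for its practical limitations see Paulson, Zhong, and Wahr \cite{PZW}. These works rely on Fr\'echet kernels or on finitely parametrized models, in several cases with more detailed physics than \eqref{stokes}. We know of no proof that exact data determine a general piecewise smooth profile, even for the basic model \eqref{stokes}.

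The mathematical literature on the recovery of a viscosity uses the full Cauchy data, meaning all boundary velocities and their tractions. Uniqueness from such data was proved by Heck, Li, and Wang \cite{HLW} in three dimensions, and by Imanuvilov and Yamamoto \cite{IY} and Lai, Uhlmann, and Wang \cite{LUW} in two. The corresponding smooth problem in three-dimensional elasticity was recently solved by OpenAI \cite{OAI} and by Diao and Durdiev \cite{DD}. Chen, Jiang, Liu, and Tao \cite{CJLT} recover an axisymmetric shear modulus from torsional data, which lead to a scalar second order equation. None of these results applies here, since we may neither apply a tangential stress nor observe a tangential velocity.

For second order equations, one function of $k$ does determine the coefficient. This is the Borg--Marchenko theorem, whose local form is due to Simon \cite{Sim}; see also \cite{GS}. M\"untz conditions on the data appear in the work of Ramm \cite{Ram} on phase shifts. In contrast, \eqref{stokes} leads to a fourth order equation with double characteristic roots, and $D$ is only one scalar function of its $2\times2$ Weyl matrix.

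We use several known techniques. Lemma \ref{compare} is a localized form of Alessandrini's identity \cite{Ale} and of the monotonicity inequality of \cite{KSS}. Integral equations of the first kind that degenerate at a point go back to Volterra \cite{Vol}. We invert the matrices that couple adjacent layers by means of energy inequalities rather than explicit formulas. Stevenson and Tice \cite{ST} used this technique to bound the normal stress to normal velocity symbol of a multilayer Stokes problem and its inverse. The regularity argument in Section \ref{sec:sparse} is Angenent's parameter trick \cite{Ang}.

\subsection{Reformulation in the depth variable}

Separation of variables in \eqref{stokes} leads to the solenoidal fields
\[
\mathbf u=\psi(z)\varphi\,\mathbf e+k^{-2}(\psi'(z)-2\kappa\psi(z))\nabla\varphi,
\]
where $\nabla\varphi$ is the gradient on $\{z=0\}$. Set $w=\mu e^{-\kappa z}$, and let $\bb$ be the symmetric bilinear expression with
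\begin{equation}\label{bdef}
\bb(\psi,\psi)=\big(\psi''-\kappa\psi'+(k^2-2\kappa)\psi\big)^2+3k^2(\psi')^2+(k^2-2\kappa)(\psi'-2\kappa\psi)^2 .
\end{equation}
If $\varphi$ has unit mean square, then the dissipation $\int\frac\mu2|\mathbb D\mathbf u|^2$ per unit surface area is $k^{-2}\int_0^Hw\,\bb(\psi,\psi)$; see \cite[Chapter 8]{DT} for the spherical computation. The principle of minimum dissipation gives
\begin{equation}\label{Ddef}
D(k)=k^{-2}\min\Big\{\int_0^Hw\,\bb(\psi,\psi)\;:\;\psi\in\V,\ \psi(0)=1\Big\},
\end{equation}
where $\V$ is the closure of $C_c^\infty([0,H))$ in the norm $\big(\int_0^He^{-\kappa z}(\psi^2+\psi'^2+\psi''^2)\big)^{1/2}$. We take \eqref{Ddef} as the definition of $D(k)$ for all real $k\ge2$. For instance, a half-space of constant viscosity has $D(k)=2\mu k$.

\subsection{Main results and discussion}

We call $\Lambda\subset[2,\infty)$ a \emph{M\"untz set} if the distances between its points are bounded below by a positive number and $\sum_{k\in\Lambda}1/k=\infty$. In the first two theorems $\kappa\in\{0,1\}$ is fixed, and $D_i$ denotes the function \eqref{Ddef} for the medium $(\mu_i,H_i)$.

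\begin{thm}[Proved in Section \ref{sec:unique}]\label{T1}
Let $(\mu_1,H_1)$ and $(\mu_2,H_2)$ be piecewise smooth media. If $D_1=D_2$ on a M\"untz set, then $H_1=H_2$ and $\mu_1=\mu_2$ a.e.
\end{thm}

Thus the relaxation times of a sphere at any set of degrees with $\sum1/\ell=\infty$ determine its radial viscosity. The theorem follows from a local result, which assumes no smoothness below the depth in question.

\begin{thm}[Proved in Section \ref{sec:unique}]\label{T2}
Let $0<b<\min\{H_1,H_2\}$, and suppose that $\mu_1$ and $\mu_2$ are piecewise smooth on $[0,b]$. The following are equivalent.
\begin{enumerate}
\item $\mu_1=\mu_2$ a.e.\ on $(0,b)$.
\item For some $M$, $D_1(k)-D_2(k)=O(k^Me^{-2bk})$ as $k\to\infty$.
\item There is a M\"untz set along which $D_1(k)-D_2(k)=O(e^{-2b'k})$ for every $b'<b$.
\end{enumerate}
\end{thm}

The other two theorems concern the half-space, $\kappa=0$ and $H=\infty$. The first shows that the divergence condition cannot be weakened.

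\begin{thm}[Proved in Section \ref{sec:sparse}]\label{T3}
If $\Lambda\subset[2,\infty)$ and $\sum_{k\in\Lambda}1/k<\infty$, then there are nonconstant viscosities $\mu\in C^\infty([0,\infty))$, arbitrarily close to $1$ in the uniform norm, such that $D(k)=2k$ for all $k\in\Lambda$.
\end{thm}

The second shows that, unlike the local theorem for Schr\"odinger operators, Theorem \ref{T2} holds at no finite level of piecewise smoothness.

\begin{thm}[Proved in Section \ref{sec:finite}]\label{T4}
For every $n\in\mathbb N$ there are $b>0$, a Lipschitz and piecewise smooth viscosity $\mu_1$, and arbitrarily small $f\in C^n_c((0,\infty))$ with the following property. The viscosities $\mu_1$ and $\mu_2=\mu_1+f$ differ on $(0,b)$, but $D_1(k)-D_2(k)=O(k^Me^{-2bk})$ for some $M$.
\end{thm}

Theorem \ref{T4} concerns only the local statement. We do not know whether the global statement, Theorem \ref{T1}, extends to finitely smooth or measurable viscosities.

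The main difficulty comes from the double roots. For large $k$ the minimizer in \eqref{Ddef} behaves in each smooth layer like a power of $k$ times $\theta(z)e^{-kz}$. In a second order problem $\theta$ would solve a first order equation and would never vanish. Here it solves a second order equation, and it does vanish: in the example of Section \ref{sec:finite}, a viscosity contrast just above $e^{\pi/2}$ produces a zero. The sensitivity of $D$ to the viscosity at depth $z$ is proportional to $\theta(z)^2$ at leading order. Consequently, the Volterra equation that propagates the equality $\mu_1=\mu_2$ downward becomes singular at the zeros of $\theta$.

We pass these points as follows. Let $a$ be the depth at which the two viscosities begin to differ. If their difference vanishes to finite order at $a$, then it has a sign just below $a$, and an energy inequality detects it. If it vanishes to infinite order, we show that the singularity of the Volterra equation is at worst Fuchsian, which rules out flat solutions. A Fuchsian equation can, however, have solutions like $\Re\,(z-a)^x$ with $x$ not real. These are neither flat nor of one sign, and they are the source of Theorem \ref{T4}.

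\subsection{Outline of paper}

Section \ref{sec:energy} records the energy structure of \eqref{Ddef}. Section \ref{sec:high} describes the minimizer for large $k$ up to exponentially small errors. Section \ref{sec:inverse} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{sec:sharp} proves Theorems \ref{T3} and \ref{T4}. Appendix \ref{app} contains two facts about Laplace transforms.

\subsection{Conventions of notation}

We write $F=\Os(G)$ if $|F|\le Ck^MG$ for some $C$ and $M$ and all large real $k$. The constants here, and those in $\lesssim$, may depend on the media but not on $k$ or on the point in the compact interval under consideration. Throughout, $\lambda=2k$. We write $\widehat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$ and $Ig(t)=\int_0^tg$, and $*$ denotes convolution on $[0,\infty)$.

\section{Energy estimates for the stratified Stokes problem}\label{sec:energy}

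In this section the viscosity is only assumed to be measurable.

\subsection{The equation and its flux}

Given $\psi$, define
\[
\tau=w\big(\psi''-\kappa\psi'+(k^2-2\kappa)\psi\big),\qquad
\sigma=-\tau'-\kappa\tau+3k^2w\psi'+(k^2-2\kappa)w(\psi'-2\kappa\psi).
\]
The Euler--Lagrange equation for \eqref{Ddef} says that $\tau$ and $\sigma$ are locally absolutely continuous and
\begin{equation}\label{EL}
\sigma'=(k^2-2\kappa)\big(\tau-2\kappa w(\psi'-2\kappa\psi)\big).
\end{equation}
We refer to such $\psi$ as \emph{solutions}. For a solution $\psi$ and any $\phi\in H^2_{\mathrm{loc}}$, differentiation gives
\begin{equation}\label{green}
(\tau\phi'+\sigma\phi)'=w\,\bb(\psi,\phi).
\end{equation}
The vector $X=(\psi,\psi'/k,\tau/k^2,\sigma/k^3)$ is continuous. It solves a linear system which, on compact subintervals of $[0,H)$, has the form
\begin{equation}\label{Xsys}
\begin{aligned}
X_1'&=kX_2,& X_2'&=k(X_3/w-X_1)+O(|X|),\\
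X_3'&=k(4wX_2-X_4)+O(|X|),& X_4'&=kX_3+O(|X|).
\end{aligned}
\end{equation}
We define the flux $\qq(X)=X_1X_4+X_2X_3$. By \eqref{green}, $\qq(X)'=k^{-3}w\,\bb(\psi,\psi)$.

\begin{lem}[The minimizer]\label{minimizer}
For each $k\ge2$ the minimum in \eqref{Ddef} is attained at a unique $\psi$. This is the only solution in $\V$ with $\psi(0)=1$ and $\tau(0)=0$. It satisfies $\sigma(0)=-k^2D(k)$, and $\qq(X)\le0$ on $[0,H)$.
\end{lem}

\begin{proof}
Work on an interval of length $\min\{1,H\}$. Testing $\psi''-\kappa\psi'+(k^2-2\kappa)\psi$ against a bump function bounds a weighted mean of $\psi$ by the $L^2$ norms of this expression and of $\psi'$. By Poincar\'e's inequality these two norms control the $H^2$ norm. Summing over intervals shows that, for fixed $k$, the energy is equivalent to the square of the norm of $\V$.

Hence there is a unique minimizer, and $\int_0^Hw\,\bb(\psi,\phi)=k^2D\phi(0)$ for all $\phi\in\V$. By \eqref{green}, this is equivalent to \eqref{EL} together with $\tau(0)=0$ and $\sigma(0)=-k^2D$. Conversely, a solution in $\V$ with $\tau(0)=0$ is orthogonal in energy to $\{\phi\in\V:\phi(0)=0\}$, so it is the minimizer if $\psi(0)=1$. Finally, integrating \eqref{green} gives $k^3\qq(X(z))=-k^2D+\int_0^zw\,\bb(\psi,\psi)\le0$.
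\end{proof}

Next we show that the growth of the flux controls the whole vector $X$.

\begin{lem}[Coercivity of the flux]\label{flux}
Let $0\le z_0<z_1<H$. For large $k$, every real solution on $[z_0,z_1]$ satisfies
\[
\qq(X(z_1))-\qq(X(z_0))\gtrsim|X(z_0)|^2+|X(z_1)|^2.
\]
\end{lem}

\begin{proof}
By \eqref{bdef}, $\qq(X)'\gtrsim k(X_2^2+X_3^2)$. Consider a subinterval of length $1/k$ at either endpoint and rescale it to $(0,1)$. This divides the right sides of \eqref{Xsys} by $k$. Testing the second and third equations against a bump function bounds weighted means of $X_1$ and $X_4$ by a multiple of $\|(X_2,X_3)\|_{L^2}+k^{-1}\|X\|_{L^2}$. The first and fourth equations bound $\|X_1'\|_{L^2}$ and $\|X_4'\|_{L^2}$ by the same quantity. Hence $\|X\|_{L^2}\lesssim\|(X_2,X_3)\|_{L^2}$ for large $k$. The system also gives $\sup|X|\lesssim\|X\|_{L^2}$, and the result follows.
\end{proof}

We will use the following consequence of the definition of $\qq$. For fixed $c>0$ and $A,B\in\R^4$,
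\begin{equation}\label{transv}
\qq(A)\ge c|A|^2\ \text{ and }\ \qq(B)\le0\quad\Longrightarrow\quad|A|+|B|\lesssim|A-B|.
\end{equation}
Indeed, $c|A|^2\le\qq(A)-\qq(B)\le|A-B|\,(2|A|+|A-B|)$.

\subsection{Comparison of two media}

Let $\psi_1,\psi_2$ be the minimizers for two media, and let $X^1,X^2$ be the associated vectors.

\begin{lem}[Comparison]\label{compare}
Let $b<\min\{H_1,H_2\}$ and $R=k^3(|X^1(b)|+|X^2(b)|)^2$. Then
\begin{align}
k^2(D_1-D_2)&=\int_0^b(w_1-w_2)\,\bb(\psi_1,\psi_2)+O(R),\label{ident}\\
k^2(D_1-D_2)&\ge\int_0^b(w_1-w_2)\,\bb(\psi_1,\psi_1)-CR.\label{mono}
\end{align}
If $H_1=H_2=H$, then \eqref{ident} also holds with $b=H$ and no error term.
\end{lem}

\begin{proof}
By \eqref{green} and Lemma \ref{minimizer}, $\int_0^bw_i\,\bb(\psi_i,\psi_j)=k^2D_i+O(R)$ for all $i,j\in\{1,2\}$. This gives \eqref{ident}. It also gives
\[
0\le\int_0^bw_2\,\bb(\psi_1-\psi_2,\psi_1-\psi_2)=\int_0^bw_2\,\bb(\psi_1,\psi_1)-k^2D_2+O(R),
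\]
and \eqref{mono} follows. If $H_1=H_2=H$, then the weak formulation gives $\int_0^Hw_i\,\bb(\psi_i,\psi_j)=k^2D_i$ exactly.
\end{proof}

\section{Analysis at high wavenumber}\label{sec:high}

An expansion of the minimizer in powers of $1/k$ cannot see flat perturbations of the viscosity. We therefore need a description with exponentially small error, and we give it in terms of the following class.

\begin{defn}[Symbols]
Let $K$ be a compact interval and $m\in\mathbb Z$. A \emph{symbol of order $m$} on $K$ is a function $F(z,k)$ on $K\times\{\Re k>k_0\}$, for some $k_0>0$, that is continuous, holomorphic in $k$, and real for real $k$, and for which there are coefficients $F_j\in C^\infty(K)$ with
\[
\Big|F(z,k)-\sum_{j<M}F_j(z)k^{m-j}\Big|\le C_M|k|^{m-M}\quad\text{for every }M\ge0.
\]
We call $F_0$ the leading coefficient. It is allowed to vanish.
\end{defn}

Symbols form a ring. Suppose that a symbol $F$ is independent of $z$ and that $1/F=\Os(1)$. Then some coefficient of $F$ is nonzero, so $F=k^m(c+O(1/k))$ in the half-plane, for some $m$ and some $c\ne0$. After increasing $k_0$, $1/F$ is therefore a symbol. By Cramer's rule, if a $z$-independent matrix of symbols has an inverse that is $\Os(1)$, then this inverse is a matrix of symbols.

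\subsection{Solutions in one layer}

Suppose that $\mu$ is smooth on a compact interval $K$. Expanding \eqref{EL} and dividing by $w$ gives
\[
(\pd^2-k^2)^2\psi+2\frac{w'}{w}(\pd^2-k^2)\psi'+g_1\psi''+g_2\psi'+(g_3k^2+g_4)\psi=0,
\]
where the $g_i$ are smooth and independent of $k$. Set $y_1=\psi$, $y_2=\psi'/k$, $y_3=(\psi''-k^2\psi)/k$, and $y_4=y_3'/k$. Then $y_1'=ky_2$, $y_2'=ky_1+y_3$, $y_3'=ky_4$, and
\[
y_4'=ky_3-2(w'/w)y_4-(g_1+g_3)y_1-k^{-1}(g_1y_3+g_2y_2)-k^{-2}g_4y_1.
\]
Hence $Y=\frac12(y_1-y_2,\,y_3-y_4,\,y_1+y_2,\,y_3+y_4)$ solves
\begin{equation}\label{dirac}
Y'=\big(k\operatorname{diag}(-1,-1,1,1)+B\big)Y,\qquad B=B_0+k^{-1}B_1+k^{-2}B_2,
\end{equation}
with smooth matrices $B_i(z)$. The first of these equations is
\begin{equation}\label{firstrow}
Y_1'=-kY_1-\tfrac12(Y_2+Y_4).
\end{equation}
We recover $\psi$ and its derivatives from
\begin{equation}\label{recover}
\begin{aligned}
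\psi&=Y_1+Y_3,&\psi''&=k^2(Y_1+Y_3)+k(Y_2+Y_4),\\
\psi'&=k(Y_3-Y_1),&\psi'''&=k^3(Y_3-Y_1)+k^2(Y_4-Y_2).
\end{aligned}
\end{equation}
Moreover, $X$ is a triangular linear function of $(\psi,\psi',\psi'',\psi''')$ with diagonal $(1,k^{-1},wk^{-2},-wk^{-3})$. Thus $X=TY$, where $T$ and $T^{-1}$ are Laurent polynomials in $k$ with smooth coefficients.

\begin{lem}[Decaying and growing solutions]\label{layer}
There are $4\times2$ matrices $\Phi^-,\Phi^+$ of symbols of order zero on $K$ such that the columns of $e^{\pm kz}\Phi^\pm$ solve \eqref{dirac}. The leading coefficient of $(\Phi^-,\Phi^+)$ is $\operatorname{diag}(U^-,U^+)$, with invertible $2\times2$ blocks. If $c\in\R^2\setminus\{0\}$ and $\theta$ is the first component of $U^-c$, then $\theta$ and $\theta'$ have no common zero.
\end{lem}

\begin{proof}
Extend the $B_i$ to smooth matrices supported in the interior of a larger interval $[z_-,z_+]$. Let the subscripts $\mathrm t$ and $\mathrm b$ denote the top two and bottom two rows of a matrix. Consider the problem
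\begin{equation}\label{bvp}
\Phi_{\mathrm t}'=(B\Phi+F)_{\mathrm t},\qquad\Phi_{\mathrm b}'=2k\Phi_{\mathrm b}+(B\Phi+F)_{\mathrm b},\qquad\Phi_{\mathrm t}(z_-)=A,\qquad\Phi_{\mathrm b}(z_+)=0.
\end{equation}
Variation of constants gives $\sup|\Phi_{\mathrm b}|\lesssim(\Re k)^{-1}(\sup|\Phi|+\sup|F|)$. Gronwall's inequality gives $\sup|\Phi_{\mathrm t}|\lesssim|A|+\sup|\Phi_{\mathrm b}|+\sup|F|$. Therefore
\begin{equation}\label{apriori}
\sup|\Phi|\lesssim|A|+\sup|F|\quad\text{for }\Re k\ge k_0.
\end{equation}
It follows that \eqref{bvp} is uniquely solvable. Let $\Phi^-$ be the solution with $F=0$ and $A=\mathrm{Id}$. It is holomorphic in $k$ by Cramer's rule, and $e^{-kz}\Phi^-$ solves \eqref{dirac}.

We next solve the same problem with a formal series $\sum_{j\ge0}\Phi_jk^{-j}$. With $\Phi_j=0$ for $j<0$, the equations are $\Phi_{0,\mathrm b}=0$ and
\[
\Phi_{j,\mathrm t}'=\sum_{i=0}^2(B_i\Phi_{j-i})_{\mathrm t},\qquad
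2\Phi_{j+1,\mathrm b}=\Phi_{j,\mathrm b}'-\sum_{i=0}^2(B_i\Phi_{j-i})_{\mathrm b},
\]
together with $\Phi_{j,\mathrm t}(z_-)=\delta_{j0}\mathrm{Id}$. These determine smooth $\Phi_j$ recursively, and each $\Phi_{j,\mathrm b}$ vanishes near $z_+$. The sum over $j\le M$ satisfies the boundary conditions exactly and the equation up to $O(|k|^{-M})$. By \eqref{apriori}, $\Phi^-$ is a symbol of order zero.

The block $U^-=\Phi_{0,\mathrm t}$ is a fundamental matrix of a linear system, so it is invertible. If $U^-c=(\theta,\vartheta)$, then \eqref{firstrow} gives $\theta'=-\vartheta/2$. Hence $\theta=\theta'=0$ at a point forces $c=0$. The construction of $\Phi^+$ is the same, with the roles of the two blocks and of the two endpoints exchanged.
\end{proof}

\subsection{Transmission through the interfaces}

We now assemble these local solutions into a description of the minimizer.

\begin{prop}[Structure of the minimizer]\label{structure}
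Let $0=z_0<\dots<z_n<H$, and suppose that $\mu$ is smooth on each $K_j=[z_{j-1},z_j]$. Let $h_j=|K_j|$ and $h=\min_jh_j$. Then the minimizer has the following properties.
\begin{enumerate}
\item $X(z)=\Os(e^{-kz})$ on $[0,z_n]$.
\item There are an integer $m$ and symbols $S_0,\dots,S_3$ of order zero on $K_n$ such that
\[
\psi^{(i)}(z)=(-k)^ie^{-kz}\Big(k^mS_i(z,k)+\Os\big(e^{-2kh}+e^{-2k(z_n-z)}\big)\Big)\quad\text{on }K_n.
\]
The $S_i$ have a common leading coefficient $\theta$, and $\theta$ and $\theta'$ have no common zero.
\item The integer $m$ and the symbols $S_i$ depend only on the partition and on $\mu|_{(0,z_n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
On $K_j$ let $\Psi_j^\pm=T\Phi^\pm$, with $\Phi^\pm$ given by Lemma \ref{layer}. The matrix $(\Psi_j^-,\Psi_j^+)$ and its inverse are $\Os(1)$. There are $c_j,d_j\in\R^2$, depending on $k$, such that
\begin{equation}\label{ansatz}
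X(z)=e^{-kz}\Psi_j^-(z)c_j+e^{k(z-2z_j)}\Psi_j^+(z)d_j\quad\text{on }K_j.
\end{equation}

\textbf{Step 1: The sign of the flux.} Apply Lemma \ref{flux} to the solution $e^{-k(z-z_{j-1})}\Psi_j^-(z)c$. Its value at $z_j$ is $\Os(e^{-kh})$ times the size of its value at $z_{j-1}$, so the flux at $z_j$ can be absorbed. The same argument applies to the growing solutions. For large $k$ and all $c,d\in\R^2$ we obtain
\begin{equation}\label{signs}
-\qq\big(\Psi_j^-(z_{j-1})c\big)\gtrsim|\Psi_j^-(z_{j-1})c|^2,\qquad
\qq\big(\Psi_j^+(z_j)d\big)\gtrsim|\Psi_j^+(z_j)d|^2.
\end{equation}

\textbf{Step 2: The matching conditions.} Let $P X=(X_1,X_3)$. The surface conditions and the continuity of $X$ at $z_j$, for $1\le j<n$, read
\begin{align}
P\Psi_1^-(0)c_1&=(1,0)-e^{-2kh_1}P\Psi_1^+(0)d_1,\label{m0}\\
\Psi_{j+1}^-(z_j)c_{j+1}-\Psi_j^+(z_j)d_j&=\Psi_j^-(z_j)c_j-e^{-2kh_{j+1}}\Psi_{j+1}^+(z_j)d_{j+1}.\label{mj}
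\end{align}
Since $|\qq(X)|\le|PX||X|$, the first inequality in \eqref{signs} shows that the $2\times2$ matrix on the left of \eqref{m0} has an inverse that is $\Os(1)$. By \eqref{signs} and \eqref{transv}, the same holds for the $4\times4$ matrix acting on $(c_{j+1},d_j)$ in \eqref{mj}. Both inverses are therefore matrices of symbols.

Lemma \ref{minimizer} gives $\qq(X(z_n))\le0$. Applying \eqref{transv} with $A=\Psi_n^+(z_n)d_n$ and $B=e^{kz_n}X(z_n)$, we find
\begin{equation}\label{mn}
d_n=\Os(|c_n|).
\end{equation}

\textbf{Step 3: Solution of the matching conditions.} Let $Q=\max_j(|c_j|+|d_j|)$. Solving \eqref{m0} and then \eqref{mj} in order of increasing $j$, and using \eqref{mn}, we get $Q=\Os(1+e^{-2kh}Q)$. Hence $Q=\Os(1)$, and \eqref{ansatz} gives the first item.

Now delete the exponential terms from \eqref{m0} and \eqref{mj}. The resulting system has a unique solution $c_1^*,\dots,c_n^*,d_1^*,\dots,d_{n-1}^*$. It consists of symbols that depend only on the partition and on $\mu|_{(0,z_n)}$, and $c_n=c_n^*+\Os(e^{-2kh})$. The first equation gives $1=\Os(|c_1^*|)$. The others can be written as
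\[
\Psi_j^-(z_j)c_j^*+\Psi_j^+(z_j)d_j^*=\Psi_{j+1}^-(z_j)c_{j+1}^*,
\]
so $c_j^*=\Os(|c_{j+1}^*|)$. Thus $1=\Os(|c_n^*|)$, and $c_n^*=k^m(c+O(1/k))$ for some integer $m$ and some $c\in\R^2\setminus\{0\}$. On $K_n$ we now have
\[
Y=e^{-kz}\big(\Phi^-c_n^*+\Os(e^{-2kh}+e^{-2k(z_n-z)})\big).
\]
The remaining items follow from \eqref{recover} and Lemma \ref{layer}.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{A degenerate Volterra equation}

The following lemma lets us pass the zeros of $\theta$.

\begin{lem}[Flat solutions vanish]\label{volterra}
Let $\Pi$ be a symbol of order zero on $[0,\ep]$ with coefficients $\Pi_j$. Suppose that $\Pi_0$ vanishes at $0$ to order exactly $r\in\{0,1,2\}$, and that $\Pi_1(0)=0$ if $r=2$. Let $f\in C^\infty([0,\ep])$ vanish to infinite order at $0$. If, for some $\delta>0$,
\[
\int_0^\ep f(s)\Pi(s,k)e^{-2ks}\,ds=O(e^{-\delta k})
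\]
along a M\"untz set, then $f=0$ near $0$.
\end{lem}

\begin{proof}
Let $A(s,t)$ be the kernel associated to $\Pi$ by Lemma \ref{bromwich}, and set
\[
G(t)=\int_0^{\min\{t,\ep\}}f(s)A(s,t-s)\,ds.
\]
Then $G$ is continuous and exponentially bounded, and $\lambda\widehat G(\lambda)$ is the integral in the statement. By Proposition \ref{moments}, $G=0$ near $0$. Differentiating, we obtain for small $t$ that
\[
\Pi_0(t)f(t)=-\int_0^tf(s)(\pd_tA)(s,t-s)\,ds.
\]
If $r\le1$, then $|\Pi_0(t)|\gtrsim t$ and $|\pd_tA|\lesssim1$. If $r=2$, then $|\Pi_0(t)|\gtrsim t^2$ and
\[
|(\pd_tA)(s,t-s)|\lesssim|\Pi_1(s)|+(t-s)\lesssim t.
\]
In either case $F(t)=\int_0^t|f|$ satisfies $tF'\le CF$ for small $t$. Thus $t^{-C}F(t)$ is nonnegative and nonincreasing. It tends to zero as $t\to0$ because $f$ is flat, so it vanishes.
\end{proof}

\subsection{Local and global uniqueness}\label{sec:unique}

We can now prove the first two theorems.

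\begin{proof}[Proof of Theorem \ref{T2}]
The first item implies the second by \eqref{ident} and the first item of Proposition \ref{structure}. The second clearly implies the third. Assume that the third holds along a M\"untz set $\Lambda$, and suppose for contradiction that
\[
a=\sup\{z\in[0,b]:\mu_1=\mu_2\text{ a.e.\ on }(0,z)\}<b.
\]

\textbf{Step 1: Localization.} Choose $\ep>0$ such that $a+2\ep<b$ and both viscosities are smooth on $[a,a+2\ep]$. Set $f(s)=(w_1-w_2)(a+s)$. If $f$ is not flat at $0$, we also take $\ep$ so small that $f$ has no zero in $(0,\ep]$.

Apply Proposition \ref{structure} to each medium, with a partition whose last interval is $[a,a+2\ep]$. This gives integers $m_1,m_2$ and leading coefficients $\theta_1,\theta_2$. On $[a,a+\ep]$, the errors in the second item of that proposition are $O(e^{-\delta k})$ for some $\delta>0$. Lemma \ref{compare}, applied at depth $a+\ep$, shows that along $\Lambda$
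\begin{align}
\int_a^{a+\ep}(w_1-w_2)\,\bb(\psi_1,\psi_2)&=\Os(e^{-2k(a+\ep)}),\label{loc1}\\
\int_a^{a+\ep}(w_1-w_2)\,\bb(\psi_1,\psi_1)&\le\Os(e^{-2k(a+\ep)}).\label{loc2}
\end{align}

\textbf{Step 2: Finite order of vanishing.} Suppose that $f$ is not flat at $0$. After exchanging the media if necessary, $f>0$ on $(0,\ep]$. Choose a compact interval $K\subset(a,a+\ep)$ of positive length on which $\theta_1\ne0$. For large $k$ we have
\[
\bb(\psi_1,\psi_1)\ge3k^2(\psi_1')^2\gtrsim k^{2m_1+4}e^{-2kz}\quad\text{on }K.
\]
The integrand in \eqref{loc2} is nonnegative, so the integral is at least a constant times $k^{2m_1+4}e^{-2k\max K}$. This contradicts \eqref{loc2}.

\textbf{Step 3: Infinite order of vanishing.} Suppose that $f$ is flat at $0$. Let $S_i^1$ and $S_i^2$ be the symbols for the two media. Inserting Proposition \ref{structure} into \eqref{bdef}, and decreasing $\delta$ if necessary, we obtain on $[a,a+\ep]$
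\[
\bb(\psi_1,\psi_2)=8k^{4+m_1+m_2}e^{-2kz}\big(\Pi+O(e^{-\delta k})\big),\qquad
\Pi=\sum_{i,j=0}^2p_{ij}(1/k)\,S_i^1S_j^2 .
\]
Here the $p_{ij}$ are polynomials with constant coefficients, and $\sum p_{ij}(0)=1$. Since all the $S_i^1$ have leading coefficient $\theta_1$ and all the $S_j^2$ have leading coefficient $\theta_2$, we have
\[
\Pi_0=\theta_1\theta_2,\qquad\Pi_1\in\theta_1C^\infty+\theta_2C^\infty.
\]
The zeros of $\theta_1$ and $\theta_2$ are simple. Hence $\Pi_0$ vanishes at $a$ to order at most two, and if the order is two then $\Pi_1(a)=0$. By \eqref{loc1} and Lemma \ref{volterra}, $f=0$ near $0$. This contradicts the definition of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, $\mu_1=\mu_2$ a.e.\ on $(0,\min\{H_1,H_2\})$. Suppose that $H_1<H_2$, and fix $k$ with $D_1(k)=D_2(k)$. The extension of $\psi_1$ by zero is admissible for the second medium and has minimal energy, so it equals $\psi_2$. Then $X^2$ solves a linear first order system and vanishes on an interval. It must vanish identically, which contradicts $\psi_2(0)=1$.
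\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

Throughout this section $\kappa=0$ and $H=\infty$, so that $w=\mu$ and $\V=H^2(0,\infty)$.

\subsection{Reformulation as a scalar equation}

Given $\psi$, define $u$ and $v$ by
\[
(\pd-k)^2\psi=4k^3e^{-kz}u,\qquad(\pd+k)^2\psi=4k^3e^{-kz}v.
\]
Then $u''=(\pd-\lambda)^2v$. Conversely, every pair satisfying this relation arises from
\[
\psi=e^{-kz}(u'+ku-v'+3kv).
\]
In these variables
\begin{equation}\label{uv}
\bb(\psi_1,\psi_2)=8k^6e^{-\lambda z}(u_1u_2+v_1v_2),\quad\tau=2k^3\mu e^{-kz}(u+v),\quad\psi'=k^2e^{-kz}(v-u),
\end{equation}
and \eqref{EL} becomes $(\mu u)''+(\pd-\lambda)^2(\mu v)=0$. In particular, $u$ is affine wherever $\mu$ is constant.

For a function or measure $g$, let
\[
Jg(z)=\int_{(z,\infty)}e^{-\lambda(y-z)}g(y)\,dy,\quad\text{so that}\quad J^2g(z)=\int_{(z,\infty)}(y-z)e^{-\lambda(y-z)}g(y)\,dy
\]
and $(\pd-\lambda)Jg=-g$. Suppose that $v=J^2u''$ and that $\mu'$ has locally bounded variation. The Leibniz rule then turns the equation into
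\begin{equation}\label{scalar}
2\mu u''+2\mu'(u'-Ju'')+\mu''(u+J^2u'')=0.
\end{equation}
Since $\psi=e^{-kz}(u'+Ju''+k(u+v))$, the conditions $\tau(0)=0$ and $\psi(0)=1$ become
\begin{equation}\label{surface}
u(0)+J^2u''(0)=0,\qquad u'(0)+Ju''(0)=1.
\end{equation}
For $\mu=1$ the minimizer has $u=z$ and $v=0$. Finally, the last assertion of Lemma \ref{compare} reads
\begin{equation}\label{exact}
D_2-D_1=8k^4\int_0^\infty(\mu_2-\mu_1)(u_1u_2+v_1v_2)e^{-\lambda z}\,dz.
\end{equation}

\subsection{Analytic dependence on the viscosity}

We solve \eqref{scalar} for all $\lambda$ at once by working in a convolution algebra. Let
\[
\W=\R\delta_0\oplus L^1((0,\infty),e^t\,dt).
\]
This is a Banach algebra under convolution, with unit $\delta_0$. For each $\lambda>0$, the Laplace transform at $\lambda$ is a bounded multiplicative functional on it.

For a $\W$-valued function $g(s)=g^0(s)\delta_0+g^1(s,\cdot)$, set
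\[
(\LL g)(t)=g^0(t)+\int_0^tg^1(s,t-s)\,ds.
\]
Then $\|\LL g\|_{\W}\le\int_0^\infty e^s\|g(s)\|_{\W}\,ds$, and the Laplace transform of $\LL g$ is $\int_0^\infty e^{-\lambda s}\widehat{g(s)}(\lambda)\,ds$. In particular, $(\LL g)'=\LL g'$ when $g(0)=0$. We define
\[
Jg(s)=\LL[g(s+\cdot)],\qquad J^2g(s)=\LL[t\mapsto tg(s+t)],
\]
which agrees with the earlier definition after taking Laplace transforms.

Let $W^n_j(\W)$ be the space of $\W$-valued functions on $[0,\infty)$ with norm
\[
\sum_{i\le n}\int_0^\infty(1+s)^je^s\|g^{(i)}(s)\|_{\W}\,ds.
\]
Fix an integer $N\ge5$. Let $\X$ and $\Y$ be the subspaces of $W^N_2(\W)$ and $W^N_0(\W)$, respectively, of real-valued functions whose derivatives of order less than $N$ vanish at $0$.

\begin{lem}[Series solution]\label{series}
For small $f\in\X$ and $j\in\{0,1\}$ there is $g_j\in W^{N-2}_1(\W)$, analytic in $f$ and zero for $f=0$, such that $u_j=s^j+I^2g_j$ solves \eqref{scalar} with $\mu=1+f$. For $i,j\in\{0,1\}$,
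\[
R_{ij}(f):=\LL[s^ifu_j]=t^{i+j}f+\rho_{ij}(f),
\]
where $\rho_{ij}$ is a convergent series of continuous homogeneous polynomials $\X\to\Y$ of degree at least two. Each term $\rho$ of this series has the following properties, for all $T>0$.
\begin{enumerate}
\item The restriction of $\rho(f)$ to $(0,T)$ depends only on the restriction of $f$ to $(0,T)$.
\item If $f$ has compact support, then $\rho(f)(Tt)=T^{i+j}\rho(f(T\cdot))(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
With $u=s^j+I^2g$, equation \eqref{scalar} reads
\begin{equation}\label{geq}
g=-fg-f'(u'-Jg)-\tfrac12f''(u+J^2g).
\end{equation}
Let $g\in W_1^{N-2}(\W)$. The operators $J$ and $J^2$ commute with $\pd_s$. Hence the derivatives of $Jg$, $J^2g$, and $Ig$ of order at most $N-2$ are bounded uniformly in $s$ by $C\|g\|$, and $\|I^2g(s)\|\le Cs\|g\|$. The derivatives of $f$ of order less than $N$ are bounded by $C\|f\|_\X$.

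It follows that \eqref{geq} has the form $g=F_jf+A_fg$ in $W_1^{N-2}(\W)$, where $F_j$ is bounded and linear, and $A_f$ is linear in $f$ with $\|A_f\|\le C\|f\|_\X$. For small $f$ we take $g_j=\sum_{n\ge0}A_f^nF_jf$. The same bounds show that $(f,g)\mapsto s^ifI^2g$ is a bounded bilinear map into $W_0^N(\W)$, with values that vanish at $0$ along with their derivatives of order less than $N$. Thus $\rho_{ij}=\LL[s^ifI^2g_j]$ is a series of the stated form.

For the first item, call a $\W$-valued function $g$ negligible if $g(s)$ is supported in $[T-s,\infty)$ for a.e.\ $s$. This property is preserved by $I$, $J$, $J^2$, and multiplication by scalar functions. A product is negligible if one factor is a scalar function that vanishes on $(0,T)$. Moreover, $\LL g$ vanishes on $(0,T)$ if $g$ is negligible. Applying these facts to the difference of two terms of the series proves the first item.

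For the second, observe that replacing $f$ by $f(T\cdot)$ replaces the Laplace transform $\widehat u_j(s,\lambda)$ by $T^{-j}\widehat u_j(Ts,\lambda/T)$, term by term.
\end{proof}

For each $\lambda>0$, the functions $\widehat u_j$ and $J^2\widehat u_j''$ and their first derivatives grow at most linearly in $s$. They therefore produce two linearly independent solutions $\psi\in H^2(0,\infty)$ for the viscosity $1+f$.

\subsection{Sparse sets of wavenumbers}\label{sec:sparse}

We now show that every suitably small perturbation of the function $2k$ is realized by a viscosity, and we choose a perturbation that vanishes on $\Lambda$.

\begin{proof}[Proof of Theorem \ref{T3}]
For $\alpha\in\{1,2\}$, let $\X_\alpha\subset\X$ and $\Y_\alpha\subset\Y$ consist of the functions that vanish on $(0,\alpha)$.

\textbf{Step 1: Local invertibility of the forward map.} Let $f\in\X_\alpha$ be small. The function $u=c_0*u_0+c_1*u_1$, with $c_0,c_1\in\W$, satisfies \eqref{surface} exactly when
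\[
c_0+c_0*\LL[sg_0]+c_1*\LL[sg_1]=0,\qquad c_1+c_0*\LL g_0+c_1*\LL g_1=\delta_0.
\]
This system has a unique solution, which is analytic in $f$ and equals $(0,\delta_0)$ at $f=0$. By Lemma \ref{minimizer}, $\widehat u$ corresponds to the minimizer for $\mu=1+f$. Comparing with $\mu=1$ in \eqref{exact}, we obtain
\begin{equation}\label{forward}
D(k)=2k+8k^4\,\widehat{\mathcal F(f)}(2k),\qquad\mathcal F(f)=c_0*R_{10}+c_1*R_{11}.
\end{equation}
The map $\mathcal F$ is analytic from a neighborhood of $0$ in $\X_\alpha$ into $\Y_\alpha$. Its derivative at $0$ is multiplication by $t^2$, which is an isomorphism $\X_\alpha\to\Y_\alpha$. Hence $\mathcal F$ has a smooth local inverse, for each $\alpha$.

\textbf{Step 2: Choice of the data.} Since $\sum_{\Lambda}1/k<\infty$, the function
\[
e^{-2\lambda}\exp\big(-(\lambda+4)^{1/2}\big)\prod_{k'\in\Lambda}\frac{2k'-\lambda}{2k'+6+\lambda}
\]
is holomorphic and not identically zero on $\{\Re\lambda>-3\}$. The product has modulus at most one there. By the inversion formula, this function is the Laplace transform of a real $r\in C^\infty(\R)$ that is supported in $[2,\infty)$ and all of whose derivatives are $O(e^{-2t})$. For small $\eta>0$, let $f\in\X_2$ solve $\mathcal F(f)=\eta r$. Then $f\neq0$, $\|f\|_\X\lesssim\eta$, and \eqref{forward} gives $D(k)=2k$ on $\Lambda$.

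\textbf{Step 3: Smoothness.} For $\xi\in[1,2]$ we have $f(\xi\cdot)\in\X_1$, with norm $O(\eta)$. Replacing $\mu$ by $\mu(\xi\cdot)$ replaces $D(k)$ by $\xi D(k/\xi)$. Hence \eqref{forward} gives
\[
\mathcal F(f(\xi\cdot))=\eta\,\xi^{-2}r(\xi\cdot).
\]
The right side is a smooth curve in $\Y_1$. For small $\eta$, Step 1 shows that $\xi\mapsto f(\xi\cdot)$ is a smooth curve in $\X_1$. Evaluating at $z>0$, we see that $f$ is smooth on $[z,2z]$. Thus $\mu=1+f$ has the required properties.
\end{proof}

\subsection{Viscosities of finite smoothness}\label{sec:finite}

Our example consists of two constant layers joined by an exponential one. For $\ep\in(0,\pi/4)$ set $L=\pi/4+\ep$, $a=1+L+\cot\ep$, and
\[
\mu_\ep(z)=\begin{cases}e^{-2L}&\text{if }0\le z\le1\\ e^{2(z-1-L)}&\text{if }1\le z\le1+L\\ 1&\text{if }z\ge1+L.\end{cases}
\]
The depth $a$ is a zero of the leading amplitude. The next lemma computes the subleading term there.

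\begin{lem}[The degenerate depth]\label{example}
Let $u$ correspond to the minimizer for $\mu_\ep$. As $k\to\infty$, $u'(a)$ has a nonzero limit, and
\[
\lambda u(a)/u'(a)\to\beta:=-1/\sin^2\ep.
\]
\end{lem}

\begin{proof}
Write $\mu=\mu_\ep$. By \eqref{uv}, $u$ and $v$ are continuous and piecewise smooth. For $z>1+L$ the minimizer is $e^{-kz}$ times an affine function, so $v=0$ there. Thus $u''$ is a measure supported in $[1,1+L]$, $v=J^2u''$, and \eqref{scalar} holds.

Let $q=\mu'/(2\mu)=\mathbf 1_{(1,1+L)}$, so that $q^2=q$ and $q'=\delta_1-\delta_{1+L}$. In terms of $\Theta=\mu^{1/2}u$, equation \eqref{scalar} becomes
\begin{equation}\label{Theta}
\Theta''+q\Theta=F[u''],\qquad F[\nu]=\mu^{1/2}\big(2qJ\nu-(q'+2q)J^2\nu\big).
\end{equation}
Let $\|\cdot\|$ denote total variation. Since $\|J\nu\|_{L^1}$ and $\|J^2\nu\|_{L^\infty}$ are at most $\|\nu\|/\lambda$, we have $\|F[\nu]\|\lesssim\|\nu\|/\lambda$. By \eqref{surface}, both $u(0)$ and $u'(0)-1$ are $O(e^{-k}\|u''\|)$. Gronwall's inequality applied to \eqref{Theta} gives
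\[
\|u''\|\lesssim|u(0)|+|u'(0)|+\|F[u'']\|,
\]
and so $\|u''\|\lesssim1$ for large $k$.

Let $\theta$ solve $\theta''+q\theta=0$ with $\theta(0)=0$ and $\theta'(0)=1$. Then $\theta=z$ on $[0,1]$, $\theta=\sqrt2\cos(z-1-\pi/4)$ on $[1,1+L]$, and
\[
\theta(a)=0,\qquad\theta'(a)=-\sqrt2\sin\ep.
\]
Applying Gronwall's inequality to $\Theta-e^{-L}\theta$, we find that $\Theta'(a)\to e^{-L}\theta'(a)$ and $\|u''-e^{-L}\nu\|\to0$, where
\[
\nu=(\mu^{-1/2}\theta)''=-\mu^{-1/2}(2q\theta'+q'\theta).
\]

It remains to compute the limit of $\lambda\int\theta F[\nu]$. By dominated convergence, $\lambda J^2\nu\to0$ pointwise and boundedly, so the second term of $F[\nu]$ does not contribute. In the first term, Fubini's theorem shows that the kernel $\lambda e^{-\lambda(y-z)}$ selects the left limit of $q$ at $y$. Hence
\[
\lambda\int\theta F[\nu]\to2\int_{(1,1+L]}\theta\mu^{1/2}\,d\nu=-4\int_1^{1+L}\theta\theta'+2\theta(1+L)^2=2\theta(1)^2=2.
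\]
Multiplying \eqref{Theta} by $\theta$ and integrating over $(0,a)$ gives $\Theta(0)-\theta'(a)\Theta(a)=\int\theta F[u'']$. Therefore $\lambda\Theta(a)\to-2e^{-L}/\theta'(a)$. Since $u=\Theta$ near $a$, the limit in the statement is $-2/\theta'(a)^2=-1/\sin^2\ep$.
\end{proof}

We can now construct perturbations that start at depth $a$ and are invisible at the expected exponential order.

\begin{proof}[Proof of Theorem \ref{T4}]
Take $N\ge\max\{5,n+1\}$, and fix $\ep$ so small that $-\beta-3/2>N$.

\textbf{Step 1: Reduction to an equation on $(0,1)$.} Consider any medium that equals $\mu_\ep$ on $(0,a)$. For its minimizer, $u$ is affine on $[1+L,a]$. Apply Proposition \ref{structure} with the partition $0<1<1+L<a$, and evaluate at $1+L$. This gives
\begin{equation}\label{gammas}
u(a)=\gamma_0(k)+\Os(e^{-2kh}),\qquad u'(a)=\gamma_1(k)+\Os(e^{-2kh}),
\end{equation}
with symbols $\gamma_0,\gamma_1$ that do not depend on the viscosity below $a$. By Lemma \ref{example}, $\lambda\gamma_0/\gamma_1$ is a symbol of order zero with leading coefficient $\beta$. By Lemma \ref{bromwich}, $\gamma_0/\gamma_1=\widehat Z(\lambda)$ for a continuous, exponentially bounded function $Z$ with $Z(0)=\beta$.

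Now let $\mu_1=\mu_\ep(\eta\,\cdot)$, with $\eta>0$ small. This dilation replaces $a$, $h$, and $Z$ by $a/\eta$, $h/\eta$, and $Z(\eta\,\cdot)$, and we keep the old names. We may therefore assume that $h\ge1$ and that $\sup_{[0,1]}|Z-\beta|$ is as small as we like.

Let $f\in\X$ be small, extend it by zero, and set $\mu_2=\mu_1+f(\cdot-a)$. A solution in $H^2(a,\infty)$ is determined by $\psi(a)$ and $\psi'(a)$, as one sees by testing the difference of two such solutions against itself. These solutions are therefore spanned by the two given in Lemma \ref{series}. Hence the minimizer for $\mu_2$ satisfies
\[
u(a+s)=u(a)\widehat u_0(s)+u'(a)\widehat u_1(s)\quad\text{for }s\ge0.
\]
For $\mu_1$, the function $u$ is affine and $v=0$ below $a$. By \eqref{exact} and \eqref{gammas},
\begin{equation}\label{DG}
D_2-D_1=8k^4e^{-\lambda a}\big(\gamma_1^2\,\widehat G(\lambda)+\Os(e^{-\lambda})\big),
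\end{equation}
where
\[
G=R_{11}+Z*(R_{01}+R_{10})+Z*Z*R_{00}.
\]
It suffices to find arbitrarily small, compactly supported $f\in\X$ such that $f\not\equiv0$ on $(0,1)$ and $G=0$ on $(0,1)$. Indeed, $f$ is then $C^{N-1}$, and \eqref{DG} gives the theorem with $b=a+1$.

\textbf{Step 2: The linear part.} For integers $m\ge0$, let $\mathcal B_m$ be the space of $f\in W^{N,1}(0,1)$ whose derivatives of order less than $N$ vanish at $0$ and for which
\[
\|f\|_m=\int_0^1t^{-m}|f^{(N)}(t)|\,dt<\infty.
\]
For $m\ge1$, Fubini's theorem gives $\int_0^1t^{-m-1}I|g|\le\int_0^1t^{-m}|g|$. Hence
\[
\|Z*f\|_{m+1}\le\sup_{[0,1]}|Z|\,\|f\|_m,\qquad\|tf\|_{m+1}\lesssim\|f\|_m.
\]
The part of $G$ that is linear in $f$ is
\[
\mathcal A_Zf=t^2f+2Z*(tf)+Z*Z*f.
\]
It is therefore bounded from $\mathcal B_1$ to $\mathcal B_3$, and it depends continuously on $Z\in L^\infty(0,1)$ in operator norm.

For the constant kernel $\beta$ we have
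\[
\mathcal A_\beta t^x=\frac{(x+1)(x+2)+2\beta(x+1)+\beta^2}{(x+1)(x+2)}\,t^{x+2}.
\]
The numerator vanishes at $x_\pm=-\beta-\frac32\pm\mathrm i\sqrt{-\beta-1/4}$. Since $\Re x_\pm>N$, the function $f_*=\Re t^{x_+}$ belongs to $\mathcal B_1$, and $\mathcal A_\beta f_*=0$.

We claim that $\mathcal A_\beta$ has a bounded right inverse $\mathcal K:\mathcal B_3\to\mathcal B_1$. With $y=f^{(N-2)}$, the equation $\mathcal A_\beta f=g$ is equivalent to
\[
(t\pd_t-\xi_+)(t\pd_t-\xi_-)y=g^{(N)},\qquad\xi_\pm=x_\pm-N+2.
\]
This has the real solution
\[
y(t)=\int_t^1\frac{(t/s)^{\xi_-}-(t/s)^{\xi_+}}{\xi_+-\xi_-}\,g^{(N)}(s)\,\frac{ds}{s}.
\]
Since $\Re\xi_\pm>2$, Fubini's theorem gives $\int_0^1(t^{-3}|y|+t^{-2}|y'|)\lesssim\|g\|_3$. The equation then gives $\int_0^1t^{-1}|y''|\lesssim\|g\|_3$. These bounds force $y(0)=y'(0)=0$, so we may take $\mathcal Kg=I^{N-2}y$.

\textbf{Step 3: The nonlinear part.} Fix a bounded linear extension operator $E:\mathcal B_0\to\X$ whose values are supported in $[0,2]$. Let $\tilde\rho_{ij}(f)$ be the restriction of $\rho_{ij}(Ef)$ to $(0,1)$. For $f_1,f_2$ in the ball of small radius $r$ in $\mathcal B_0$, Lemma \ref{series} gives
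\begin{equation}\label{lip0}
\|\tilde\rho_{ij}(f_1)-\tilde\rho_{ij}(f_2)\|_0\lesssim r\|f_1-f_2\|_0.
\end{equation}
Let $0<T\le1$. The two items of that lemma show that
\[
\tilde\rho_{ij}(f)(Tt)=T^{i+j}\tilde\rho_{ij}(f(T\cdot))(t)\quad\text{for }t\in(0,1).
\]
Moreover, $\|f(T\cdot)\|_0=T^{N-1}\int_0^T|f^{(N)}|$. Applying \eqref{lip0} to $f_1(T\cdot)$ and $f_2(T\cdot)$, we obtain
\[
\int_0^T\big|(\tilde\rho_{ij}(f_1)-\tilde\rho_{ij}(f_2))^{(N)}\big|\lesssim T^{N-1}r\|f_1-f_2\|_0.
\]
Since $N-1>3$, summing over dyadic $T$ shows that \eqref{lip0} holds with $\|\cdot\|_3$ on the left. Hence
\[
\mathcal N=\tilde\rho_{11}+Z*(\tilde\rho_{01}+\tilde\rho_{10})+Z*Z*\tilde\rho_{00}
\]
maps the ball of radius $r$ in $\mathcal B_1$ into $\mathcal B_3$, with Lipschitz constant $O(r)$ and with $\mathcal N(0)=0$.

\textbf{Step 4: The fixed point.} Fix $\eta$ so small that $\mathcal K(\mathcal A_Z-\mathcal A_\beta)$ has norm at most $1/4$ on $\mathcal B_1$. For all small $\delta>0$, the map
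\[
f\mapsto\delta f_*-\mathcal K\big((\mathcal A_Z-\mathcal A_\beta)f+\mathcal N(f)\big)
\]
is a contraction of the closed ball of radius $2\delta\|f_*\|_1$ in $\mathcal B_1$. Its fixed point $f$ is nonzero, because $0$ is mapped to $\delta f_*$. Applying $\mathcal A_\beta$ to the fixed point equation gives $\mathcal A_Zf+\mathcal N(f)=0$. This says that $G=0$ on $(0,1)$ for the perturbation $Ef$, as required in Step 1.
\end{proof}

\appendix
\section{Tools from the theory of Laplace transforms}\label{app}

The first tool represents symbols as Laplace transforms.

\begin{lem}[Kernel of a symbol]\label{bromwich}
Let $\Pi$ be a symbol of order zero on $K$ with coefficients $\Pi_j$. There is a real function $A$ on $K\times[0,\infty)$ such that, for large $\lambda$,
\[
\lambda^{-1}\Pi(s,\lambda/2)=\int_0^\infty e^{-\lambda t}A(s,t)\,dt.
\]
The functions $A$, $\pd_tA$, and $\pd_t^2A$ are continuous and $O(e^{Ct})$. Moreover, $A(s,0)=\Pi_0(s)$ and $\pd_tA(s,0)=2\Pi_1(s)$.
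\end{lem}

\begin{proof}
The left side equals $\Pi_0\lambda^{-1}+2\Pi_1\lambda^{-2}+4\Pi_2\lambda^{-3}$ plus a remainder that is holomorphic and $O(|\lambda|^{-4})$ in a half-plane. The explicit terms form the transform of $\Pi_0+2\Pi_1t+2\Pi_2t^2$. The inversion integral for the remainder converges absolutely after two derivatives in $t$, and it vanishes for $t\le0$ by Cauchy's theorem.
\end{proof}

The second is the theorem on bounded moments of Mikusi\'nski and Ryll-Nardzewski \cite{MR}. It states the following. Let $\lambda_j>0$ satisfy $\inf_j(\lambda_{j+1}-\lambda_j)>0$ and $\sum1/\lambda_j=\infty$. If $F\in L^1(1,c)$, with $1<c<\infty$, and the moments $\int_1^cx^{\lambda_j}F(x)\,dx$ are bounded, then $F=0$ a.e. We use it in the following form.

\begin{prop}[Decay along a M\"untz set]\label{moments}
Let $G$ be continuous and exponentially bounded on $[0,\infty)$. If $\widehat G(2k)=O(e^{-2\delta k})$ as $k\to\infty$ along a M\"untz set, then $G=0$ on $(0,\delta)$.
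\end{prop}

\begin{proof}
The integral over $(\delta,\infty)$ is $O(e^{-2\delta k})$, so $\int_0^\delta e^{2k(\delta-t)}G(t)\,dt$ is bounded along the set. Substitute $x=e^{\delta-t}$ and apply the theorem on bounded moments.
\end{proof}

\end{document}
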